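\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\def\bbZ{\mathbb{Z}}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\cV{\mathcal{V}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\half{\tfrac12}
\def\Nt{\widetilde N}
\def\At{\widetilde A}
\def\Xt{\widetilde X}
\def\Yt{\widetilde Y}
\def\Wt{\widetilde W}

\begin{document}

\title{\Large\bf ABJ Wilson Loops as Finite Sums and Seiberg Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate in closed form the $S^3$ matrix model of the $U(N_1)_k\times U(N_2)_{-k}$ ABJ theory with two real masses and with BPS Wilson loops in arbitrary representations of both gauge groups. The result holds for all $N_1$, $N_2$ and $k$. No integral is left: every Wilson loop is a finite sum over configurations of $k$ free fermions, with weights that are explicit products of hyperbolic sines. We derive the sum directly from the localization integral, including its convergence. Seiberg duality translates the fermions by one step and holds term by term. This proves the duality for all representations and ranks and gives its phase. At the conformal point we show that the Wilson loops in the convergent range are polynomials in $1/\pi$, give a formula for their coefficients and bound their degree. We also determine all relations among the Wilson loops of the massive theory.
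\end{abstract}

\section{Introduction}

A duality between strongly coupled gauge theories is best understood when both sides can be solved. One can then see which pieces of one answer turn into which pieces of the other. In this paper we obtain such a solution for the BPS Wilson loops of the ABJ theory.

The ABJ theory is the $\mathcal N=6$ Chern-Simons-matter theory with gauge group $U(N_1)_k\times U(N_2)_{-k}$ that describes M2-branes on $\bbC^4/\bbZ_k$ \cite{ABJM,ABJ}. Its Seiberg duality \cite{ABJ} reads
\begin{equation}
U(N_1)_k\times U(N_2)_{-k}\;=\;U(\Nt_2)_k\times U(N_1)_{-k}\,,\qquad \Nt_2:=2N_1-N_2+k\,.
\label{SD}
\end{equation}
The theory has $\frac16$-BPS \cite{DPY,CW,RSY} and $\frac12$-BPS \cite{DT} circular Wilson loops. Localization reduces their expectation values on $S^3$ to integrals over $N_1+N_2$ eigenvalues \cite{KWY}.

Hirano, Nii and Shigemori \cite{HNS}, building on \cite{AHS}, expressed the loops of winding number $|n|<k/2$ as $\min(N_1,N_2)$-dimensional contour integrals and used these to establish the duality maps. Their integrals come from continuing a lens space matrix model in the rank and resumming a divergent series. As they stress, this is a prescription. It was derived for the partition function in \cite{Honda}. For general representations they obtained duality maps from a heuristic brane argument and from the Wilson loop algebra of Kapustin and Willett \cite{KW}.

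Much more is known from the Fermi gas approach \cite{MP}. It covers winding loops \cite{KMSS,Okuyama}, whose instanton corrections have recently been derived analytically \cite{BKT}. It also gives determinant formulas for $\frac12$-BPS loops in general representations \cite{HHMO,MM,HO}. At finite rank these formulas still contain integrals, which have been evaluated one rank and one level at a time, without masses \cite{PY,HMO,HO} and with them \cite{Nosaka}.

A different line of work writes sphere partition functions as sums over vacua. The formula of Closset, Kim and Willett \cite{CKW} includes Wilson loops but requires the solutions of the Bethe equations. Gaiotto and Okazaki \cite{GO} conjectured an explicit sum for $\mathcal N=4$ theories with trivial massive vacua. For $U(N)$ with an adjoint and a fundamental hypermultiplet, which is dual to the case $k=1$, $N_1=N_2$, it is a sum over Young diagrams. An extension to more flavors was proposed and tested in \cite{HN}. Santilli \cite{Santilli} conjectured a version for the partition functions of Chern-Simons-matter theories and verified it in many examples. These are the results closest to ours. To our knowledge, a closed evaluation of the ABJ matrix model for general $N_1,N_2,k$ has not been given, even without Wilson loops.

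Here we carry out all the integrals, for every Wilson loop and with two real masses. The answer is a finite sum over the massive vacua described in \cite{GRVV,KK,CKK}. The derivation starts from the Cauchy determinant expansion of \cite{KWY2} and the contour shifts of \cite{KW}. The new step is to shift groups of eigenvalues together in each term of the expansion. This gives enough relations to localize each term on finitely many points and to fix their weights.

Section \ref{sec:main} states the results and Section \ref{sec:der} derives the sum. Section \ref{sec:SD} proves the duality and works out examples, and Section \ref{sec:sum} contains a discussion. The convergence estimates are in Appendix \ref{app}.

\section{Main results}
\label{sec:main}

We take integers $k\ge1$ and $N_1,N_2\ge0$, with no restriction on $|N_1-N_2|$. Negative $k$ follows by complex conjugation. Let
\begin{equation}
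\sh z:=2\sinh\pi z\,,\qquad \ch z:=2\cosh\pi z\,,\qquad q:=e^{-2\pi i/k}\,.
\end{equation}
With real masses $m_1,m_2$, the localized integrand \cite{KWY,KWY2} is
\begin{equation}
F:=e^{i\pi k(\sum_ix_i^2-\sum_ay_a^2)}\,\Delta_{m_1}(x|y)\,\Delta_{m_2}(x|y)\,,
\end{equation}
where $i=1,\dots,N_1$, $a=1,\dots,N_2$ and
\begin{equation}
\Delta_m(x|y):=\frac{\prod_{i<j}\sh(x_i-x_j)\prod_{a<b}\sh(y_a-y_b)}{\prod_{i,a}\ch(x_i-y_a-m)}\,.
\end{equation}
By a Wilson loop we mean a Laurent polynomial $W(X,Y)$ in $X_i=e^{2\pi x_i}$ and $Y_a=e^{2\pi y_a}$ that is symmetric in each set of variables. This includes the $\frac16$-BPS loops in all representations of $U(N_1)\times U(N_2)$, the $\frac12$-BPS loops, and their products. The unnormalized expectation value is the Fresnel integral
\begin{equation}
\langle W\rangle_{N_1,N_2}:=\frac1{N_1!N_2!}\lim_{\epsilon\to0^+}\int_{\bbR^{N_1+N_2}}dx\,dy\;e^{-\epsilon(\sum_ix_i^2+\sum_ay_a^2)}\,F\,W\,.
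\label{vev}
\end{equation}
At $m_1=m_2=0$ this is the integral studied in \cite{HNS}, without their constant phase $i^{-(N_1^2-N_2^2)/2}$. We call $W$ \emph{admissible} if each of its monomials $\prod_iX_i^{n_i}\prod_aY_a^{n'_a}$ satisfies
\begin{equation}
|n_i+n'_a|<\frac k2\qquad\text{for all }i,a\,.
\label{adm}
\end{equation}
For a winding loop this is the bound $|n|<k/2$ of \cite{HNS}.

\subsection{The Wilson loops as finite sums}

It is convenient to shift the masses and write
\begin{equation}
\beta_1:=m_1+\tfrac i2\,,\qquad \beta_2:=m_2-\tfrac i2\,,\qquad \tau_\alpha:=e^{2\pi\beta_\alpha}=-e^{2\pi m_\alpha}\,.
\end{equation}

\paragraph{$\bullet$ The vacua :}
A \emph{site} is a pair $s=(p,r)$ with $p\in\bbZ+\half$ and $r\in\bbZ/k\bbZ$. We set
\begin{equation}
\sigma:=\sign p\,,\qquad l:=|p|-\half\,,\qquad c_r:=-i\Big(\frac rk+\frac12\Big)\,.
\end{equation}
To the site we attach a \emph{string} of $2l+1$ eigenvalues,
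\begin{equation}
\begin{aligned}
&c_r-\sigma\big(j\beta_1+(l-j)\beta_2\big)\,,&&j=0,\dots,l\,,\\
&c_r-\sigma\big(j\beta_1+(l+1-j)\beta_2\big)\,,\qquad&&j=1,\dots,l\,.
\end{aligned}
\label{string}
\end{equation}
For $\sigma=+$ the first line lists $x$'s and the second lists $y$'s. For $\sigma=-$ the roles are exchanged. A \emph{vacuum} is a finite set $A$ of distinct sites whose strings contain $N_1$ $x$'s and $N_2$ $y$'s in total:
\begin{equation}
\sum_{s\in A}|p+\half|=N_1\,,\qquad \sum_{s\in A}|p-\half|=N_2\,.
\label{ranks}
\end{equation}
We denote the finite set of vacua by $\cV(N_1,N_2)$ and the exponentiated eigenvalues of $A$ by $X_A,Y_A$. One may view the sites with $p>0$ as particles, and those with $p<0$ as holes, of $k$ free fermions labeled by $r$.

\paragraph{$\bullet$ The formula :}
Our main result is
\begin{equation}
\boxed{\;\langle W\rangle_{N_1,N_2}=\sum_{A\in\cV(N_1,N_2)}w_A\,W(X_A,Y_A)\,,\qquad
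w_A:=\prod_{s\in A}g(s)\prod_{\{s,s'\}\subset A}S(s,s')^{\sigma\sigma'}\,,\;}
\label{main}
\end{equation}
where the last product is over unordered pairs of distinct sites and
\begin{align}
g(p,r)&:=\frac{i\sigma}k\;\frac{\exp\Big(-i\pi\sigma\Big[\frac1k\big(r+\frac k2\big)^2+k\,l(l+1)\big(m_1m_2-\frac14\big)\Big]\Big)}{\prod_{j=1}^l\sh(jk\beta_1)\sh(jk\beta_2)}\,,\label{g}\\
S(s,s')&:=\prod_{\alpha=1,2}\sh\Big((p-p')\beta_\alpha+\frac{i(r-r')}k\Big)\,.\label{S}
\end{align}
Both functions are periodic in $r$, and each $w_A$ is finite and nonzero for real masses with $m_1m_2\ne0$. The precise meaning of \eqref{main} is the following.

\medskip\noindent
(a) If $W$ is admissible, the limit \eqref{vev} exists for all real masses and is real analytic in them. It equals the sum for $m_1m_2\neq0$, and the limit of the sum otherwise.

\medskip\noindent
(b) If $W$ is arbitrary, the limit \eqref{vev} exists and equals the sum when $|m_1-m_2|<2$ and $m_1+m_2$ is large enough. The sum is therefore the meromorphic continuation of $\langle W\rangle$ in the masses, and we use it as the definition at other masses.

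\paragraph{$\bullet$ The conformal point :}
Let $W$ be admissible with rational coefficients. Put $u_\alpha=\pi m_\alpha$ and $\phi_A=\half\sum_{s\in A}\sigma\,l(l+1)$, and define $R_A$ by
\begin{equation}
w_A\,W(X_A,Y_A)=e^{-2ik\phi_Au_1u_2/\pi}\,R_A(u_1,u_2)\,.
\label{RA}
\end{equation}
Let $R_{A,j}$ be the coefficient of $(u_1u_2)^{-j}$ in the Laurent expansion of $R_A$ at the origin. It lies in the cyclotomic field $\mathbb Q(e^{2\pi i/8k})$, and
\begin{equation}
\langle W\rangle\Big|_{m_1=m_2=0}=\sum_{j=0}^d\frac1{j!}\Big(\frac{-2ik}\pi\Big)^j\sum_A\phi_A^j\,R_{A,j}\,,\qquad
d=\begin{cases}\min(N_1,N_2)&k\text{ even}\,,\\ \lfloor\half\min(N_1,N_2)\rfloor&k\text{ odd}\,.\end{cases}
\label{massless}
\end{equation}
This accounts for the polynomials in $1/\pi$ found rank by rank in \cite{PY,HMO}.

\paragraph{$\bullet$ The algebra of Wilson loops :}
Fix real masses with $m_1m_2\ne0$. Following \cite{KW}, call $W$ a relation if $\langle WW'\rangle=0$ for all $W'$. Then $W$ is a relation if and only if it vanishes in every vacuum. The algebra of Wilson loops modulo relations is the algebra of all functions on $\cV(N_1,N_2)$, and its dimension is generated by
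\begin{equation}
\sum_{N_1,N_2}|\cV(N_1,N_2)|\,u^{N_1}v^{N_2}=\prod_{l\ge0}(1+u^{l+1}v^l)^k(1+u^lv^{l+1})^k\,.
\label{count}
\end{equation}
For $N_1=N_2$ this is the Witten index of \cite{KK}. Write $|N_1-N_2|=jk+M_0$ with $0\le M_0<k$. Then all Wilson loops vanish if and only if
\begin{equation}
\min(N_1,N_2)<\tfrac k2\,j(j-1)+jM_0\,.
\label{srule}
\end{equation}
This extends to Wilson loops the criterion for supersymmetry breaking in the duality cascade \cite{AHHO}, which was tested with the partition function in \cite{HK}.

\subsection{The duality maps}

\paragraph{$\bullet$ The map of general Wilson loops :}
Every $W$ is a polynomial in $\tr X^n=\sum_iX_i^n$ and $\tr Y^n=\sum_aY_a^n$ with $n\in\bbZ$. Choose any such expression and define $\Wt(\Xt,\Yt)$ by the substitution
\begin{equation}
\begin{aligned}
\tr X^n&\;\to\;(\tau_1\tau_2)^n\tr\Yt^n\,,\\
\tr Y^n&\;\to\;(\tau_1^n+\tau_2^n)\tr\Yt^n-\tr\Xt^n+(-1)^nk\,\delta_{k|n}\,,
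\end{aligned}
\label{map}
\end{equation}
where $\delta_{k|n}$ is $1$ if $k$ divides $n$ and $0$ otherwise. Whenever $\Nt_2\ge0$,
\begin{equation}
\langle\Wt\rangle_{\Nt_2,N_1}=\Omega\,\langle W\rangle_{N_1,N_2}\,,\qquad
\Omega=(-1)^{(k-1)(N_1+N_2)}\,i^{kN_1}\,e^{\frac{i\pi}{12}(5k^2-2)}\,e^{-2\pi ikN_1m_1m_2}\,.
\label{dual}
\end{equation}
If $\Nt_2<0$, all $\langle W\rangle_{N_1,N_2}$ vanish. At zero mass $\tau_1=\tau_2=-1$, and for $0<|n|<k/2$ the rule \eqref{map} is that of \cite{HNS}. In general it is the rule of \cite{KW} with the flavor group gauged. What we add is that it holds in each vacuum separately, for all representations and ranks.

\paragraph{$\bullet$ The map of $\frac12$-BPS Wilson loops :}
For a Young diagram $\lambda$ define
\begin{equation}
W_\lambda:=\det(h_{\lambda_i-i+j})\,,\qquad \sum_nh_nu^n:=\frac{\prod_a(1-\tau_1Y_au)}{\prod_i(1-X_iu)}\,.
\label{halfdef}
\end{equation}
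At zero mass this is the $\frac12$-BPS insertion of \cite{DT}. Its dual is
\begin{equation}
W_\lambda\;\to\;\tau_1^{|\lambda|}\det\Big(\widetilde h_{\lambda_i-i+j}-(-1)^k\,\widetilde h_{\lambda_i-i+j-k}\Big)\,,
\label{halfmap}
\end{equation}
where $\widetilde h_n=h_n(\Xt,\Yt)$. If the longest hook of $\lambda$ is shorter than $k$, the second term is absent and the dual is $\tau_1^{|\lambda|}W_\lambda(\Xt,\Yt)$. At zero mass this is the sign rule $(-1)^{|\lambda|}$ that \cite{HNS} inferred from branes. Exchanging the two gauge groups transposes $\lambda$, which is the form conjectured in \cite{HO}. For longer hooks, \eqref{halfmap} gives the correction to that rule.

\section{The derivation of the sum}
\label{sec:der}

The derivation has three steps.

\medskip\noindent
(1) We expand $F$ into terms whose poles are described by paths and cycles.

\medskip\noindent
(2) We show that the integral of each term depends only on the values of $W$ at finitely many points, and we compute the weights of these points by residues.

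\medskip\noindent
(3) We add up the terms, which produces the product $w_A$.

\medskip
We write $z=(x,y)$ for the $N=N_1+N_2$ variables, set $\kappa_j=+1$ for an $x$ and $\kappa_j=-1$ for a $y$, and put $\cG=e^{i\pi k\sum_j\kappa_jz_j^2}$. The analytic input is the following statement, proved in Appendix \ref{app}.

\paragraph{$\bullet$ The convergence lemma :}
\emph{For $b\in\bbR^N$ consider
\begin{equation}
\lim_{\epsilon\to0^+}\int_{\bbR^N}d^Nz\;f(z)\,e^{-\epsilon\sum_j(z_j+ib_j)^2}\,.
\label{reg}
\end{equation}
This limit exists, is independent of $b$, and is real analytic in the masses in each of two cases.}

\smallskip\noindent
\emph{(a) $f=FU$, where $U$ is a Laurent monomial in $X,Y$ obeying \eqref{adm}, and the masses are any real numbers.}

\smallskip\noindent
\emph{(b) $f=\cG\,U/\prod_{i,a,\alpha}\ch(x_i-y_a-m_\alpha)$, where $U$ is any Laurent monomial, $|m_1-m_2|<2$, and $m_1+m_2$ exceeds a constant depending only on $U$, $k$ and $N$.}

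\medskip
It suffices to prove \eqref{main} for almost all masses with $|m_1-m_2|<2$ and $m_1+m_2$ large. Statement (b) below \eqref{main} then follows by continuity. Statement (a) follows by clearing the denominators of the sum and using real analyticity on $\bbR^2$.

Accordingly, until the end of Section \ref{sec:resum}, we identify two functions of the masses if they agree almost everywhere in the strip $|m_1-m_2|<2$ beyond some value of $m_1+m_2$. Such functions form a vector space over the field $K=\bbC(e^{\pi m_1},e^{\pi m_2})$. We work in the ring $\cR=K[X^{\pm1},Y^{\pm1}]$. An identity in $\cR$ involves finitely many monomials, so the lemma applies to all its terms at once.

\subsection{The expansion in graphs}

For $N_1\le N_2$, the Cauchy-Vandermonde determinant is
\begin{equation}
\frac{\prod_{i<j}(X_i-X_j)\prod_{a<b}(Y_a-Y_b)}{\prod_{i,a}(X_i-Y_a)}
=\pm\det\begin{pmatrix}\big((X_i-Y_a)^{-1}\big)_{i\le N_1,\;a\le N_2}\\[1mm] \big(Y_a^{j-1}\big)_{j\le N_2-N_1,\;a\le N_2}\end{pmatrix}.
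\end{equation}
For $N_1>N_2$ one exchanges $X$ and $Y$. We apply it to $\Delta_{m_\alpha}$ with $Y$ replaced by $\tau_\alpha Y$ and expand both determinants. The half-integer powers of $X,Y$ in the two factors combine into integer powers, and we get
\begin{equation}
F=\sum_\Gamma F_\Gamma\,,\qquad F_\Gamma=\frac{\cG\,U_\Gamma}{\prod_{e\in\Gamma}D_e}\,,\qquad U_\Gamma\in\cR\,.
\label{graphs}
\end{equation}
Here $\Gamma$ is a graph whose vertices are the $N$ variables. An edge $e$ joins some $x_i$ to some $y_a$, has a color $\alpha\in\{1,2\}$, and carries the factor $D_e:=X_i-\tau_\alpha Y_a$. Each vertex meets at most one edge of each color. The components of $\Gamma$ are therefore paths, possibly single vertices, and cycles, with alternating colors.

We orient the edges of color 1 from $x$ to $y$ and those of color 2 from $y$ to $x$, so that each path is directed. We also set
\begin{equation}
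v_e:=\begin{cases}x_i-y_a-m_1&(\alpha=1)\\ y_a-x_i+m_2&(\alpha=2)\end{cases}\,,\qquad
\ch v_e=D_e\,e^{-\pi(x_i+y_a+m_\alpha)}\,.
\label{ve}
\end{equation}
For either color, $v_e=i/2$ means $x_i-y_a=\beta_\alpha$.

We now fix $\Gamma$. For $U\in\cR$, let $L(U)$ be the limit \eqref{reg} for $f=\cG\,U/\prod_{e\in\Gamma}D_e$. By part (b) of the lemma, $L$ is a well-defined $K$-linear map.

\subsection{The localization on strings}

Let $I$ be a set of vertices. Shifting $z_j\to z_j+i$ for all $j\in I$ multiplies $\cG$ by
\begin{equation}
P_I:=\prod_{j\in I}(-1)^ke^{-2\pi k\kappa_jz_j}\in\cR
\end{equation}
and leaves $X,Y$ unchanged. Let $\partial I$ be the set of edges of $\Gamma$ with exactly one end in $I$. During the shift, only the $D_e$ with $e\in\partial I$ can vanish. If we cancel them, the contour can be moved. The regulator is shifted too, but by the lemma this does not affect the limit. Hence
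\begin{equation}
L\Big(U\,(1-P_I)\prod_{e\in\partial I}D_e\Big)=0\qquad\text{for all }U\in\cR\text{ and all }I\,.
\label{rel}
\end{equation}
So $L$ vanishes on the ideal $J\subset\cR$ generated by the elements $(1-P_I)\prod_{e\in\partial I}D_e$.

\paragraph{$\bullet$ The zeros of $J$ :}
Consider a zero of $J$ over the algebraic closure of $K$, and call an edge \emph{tight} if $D_e=0$ there. Let $I$ be a connected component of the graph formed by all the vertices and the tight edges. No edge of $\partial I$ is tight, so $P_I=1$.

The two ends of a tight edge of color $\alpha$ contribute $(Y_a/X_i)^k=\tau_\alpha^{-k}$ to $P_I$. If $I$ were a cycle, or a path with an even number of vertices, its vertices would be paired by edges of one color. Then $P_I=\tau_\alpha^{-k|I|/2}\ne1$, a contradiction. Thus $I$ is a path with an odd number $2l+1$ of vertices.

Let $\sigma$ be the sign $\kappa_j$ of the end vertices of such a path. The equations $v_e=i/2$ along the path are solved by \eqref{string}, with $c_r$ replaced by an arbitrary center $c$. Up to shifts of the $z_j$ by multiples of $i$, this is the general solution of $D_e=0$. Summing over the two lines of \eqref{string} gives
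\begin{equation}
\sum_{j\in I}\kappa_jz_j=\sigma c\,,\qquad
\sum_{j\in I}\kappa_jz_j^2=\sigma\big(c^2-l(l+1)\beta_1\beta_2\big)\,.
\label{sums}
\end{equation}
By the first equation, $P_I=1$ means $c=c_r$ mod $i$ for some $r$. A zero of $J$ is therefore specified by a cover of the vertices by disjoint odd paths in $\Gamma$, with a label $r$ on each path. We write $E$ for the set of edges of these paths.

Conversely, every such labeled cover is a zero of $J$. Indeed, if $\partial I$ contains no edge of $E$, then $I$ is a union of the paths and $P_I=1$. Moreover, no edge of $\Gamma$ outside $E$ is tight. Such an edge must join an end $x_i$ of a string with $\sigma=+$ to an end $y_a$ of a string with $\sigma=-$. There $X_i$ has degree $-l\le0$ in $\tau_1,\tau_2$, whereas $\tau_\alpha Y_a$ has degree $l'+1>0$.

\paragraph{$\bullet$ The zeros are simple :}
Number the vertices of a string $1,\dots,2l+1$ along its direction. For the edge $e$ from $j$ to $j+1$ put $P_e:=P_{\{1,\dots,j\}}$. If $j$ is even, the first $j$ vertices are paired by tight edges of one color. If $j$ is odd, the remaining vertices are paired by tight edges of the other color, and we use $P_I=1$. So at the zero, the $2l$ monomials $P_e$ take the values
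\begin{equation}
\tau_1^{-\sigma kh}\,,\qquad \tau_2^{\sigma kh}\,,\qquad h=1,\dots,l\,,
\label{Pe}
\end{equation}
none of which is $1$.

The only tight edge in $\partial\{1,\dots,j\}$ is $e$. In the local ring at the zero, $J$ therefore contains $D_e$ for every $e\in E$. It also contains $1-P_I$ for every string $I$. The differentials of these $N$ functions are nonzero multiples of $dz_j-dz_{j+1}$ and $\sum_{j\in I}\kappa_jdz_j$. They are linearly independent because $\sum_{j\in I}\kappa_j\ne0$, so the functions generate the maximal ideal.

The zeros are finite in number and have coordinates in $K$. It follows that $\cR/J$ is a product of copies of $K$, one for each zero $z^*$. Hence
\begin{equation}
L(U)=\sum_{z^*}L_{z^*}\,U(z^*)
\label{points}
\end{equation}
with coefficients $L_{z^*}$ that do not depend on $U$.

\subsection{The weights -- a residue calculation}

Fix a zero $z^*$ with edge set $E$. Choose $U_*\in\cR$ equal to $1$ at $z^*$ and to $0$ at all other zeros, and take
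\begin{equation}
U=U_*\prod_{e\in\Gamma\setminus E}D_e\prod_{e\in E}(1-P_e)\,.
\label{test}
\end{equation}
By \eqref{points}, $L(U)=L_{z^*}U(z^*)$, and we have shown that $U(z^*)\ne0$. It remains to compute $L(U)$ directly. Its integrand is
\begin{equation}
\prod_{e\in E}(1-P_e)\;\frac{H}{\prod_{e\in E}\ch v_e}\,,\qquad H:=\cG\,U_*\prod_{e\in E}\frac{\ch v_e}{D_e}\,,
\end{equation}
and $H$ is entire by \eqref{ve}.

We use as coordinates the $v_e$ with $e\in E$ and the last vertex of each string. The Jacobian has modulus one. In these coordinates, multiplying $H/\prod_e\ch v_e$ by $P_e$ is the same as shifting $v_e\to v_e+i$. Since \eqref{reg} is independent of $b$, we may let these shifts act on the regulator as well. Each $v_e$ integral is then of the form
\begin{equation}
\int_\bbR dv\left[\frac{\psi(v)}{\ch v}-\frac{\psi(v+i)}{\ch(v+i)}\right]
=2\pi i\mathop{\rm Res}_{v=i/2}\frac{\psi(v)}{\ch v}=\psi(i/2)\,,
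\end{equation}
with $\psi$ entire and rapidly decreasing in horizontal strips.

This leaves one integral for each string, over its center $c$. By \eqref{ve} and \eqref{sums}, the integrand is $e^{i\pi k\sigma c^2}$ times a Laurent polynomial in $e^{2\pi c}$, times a Gaussian regulator. For $n\in\bbZ$ the Fresnel integral is
\begin{equation}
\int dc\;e^{i\pi k\sigma c^2+2\pi nc}=\frac{e^{i\pi\sigma/4}}{\sqrt k}\,e^{i\pi\sigma n^2/k}
=\frac{i\sigma}k\sum_{r=0}^{k-1}e^{i\pi k\sigma c_r^2+2\pi nc_r}\,.
\end{equation}
The second equality follows by completing the square and using the Gauss sum $\sum_re^{-i\pi(r+k/2)^2/k}=\sqrt k\,e^{-i\pi/4}$. Each choice of the labels $r$ is a zero of $J$, so $U_*$ selects $z^*$ and
\begin{equation}
L(U)=H(z^*)\prod_{\rm strings}\frac{i\sigma}k\,.
\end{equation}
Here and below $z^*$ is given exactly by \eqref{string}, with no further shifts by $i$. Dividing by $U(z^*)$ determines $L_{z^*}$. For the term $F_\Gamma$ in \eqref{graphs} we obtain
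\begin{equation}
\int d^Nz\,F_\Gamma\,W=\sum_{E\subset\Gamma,\;\{r\}}\;\prod_{\rm strings}\frac{i\sigma}k\;
\left[F_\Gamma\,W\prod_{e\in E}\frac{\ch v_e}{1-P_e}\right]_{z=z^*}\,,
\label{onegraph}
\end{equation}
where the sum is over the labeled covers by odd paths.

\subsection{The sum over graphs}
\label{sec:resum}

We now fix a labeled cover and sum \eqref{onegraph} over all $\Gamma\supset E$. We first keep the centers $c$ generic while imposing $v_e=i/2$ for $e\in E$. Then the only factors $X_i-\tau_\alpha Y_a$ that vanish are those of $E$. A term $F_\Gamma\prod_{e\in E}\ch v_e$ with $\Gamma\not\supset E$ is thus zero, and the sum over $\Gamma\supset E$ equals $F\prod_{e\in E}\ch v_e$. Each term with $\Gamma\supset E$ is regular at $c=c_r$, so we may specialize the centers at the end.

The identity $\ch(z\pm i/2)=\pm i\sh z$ gives
\begin{equation}
\ch(x_1-y_1-m)\,\Delta_m(x|y)\Big|_{x_1-y_1-m=\pm i/2}=(\pm i)^{N_1-N_2}\,\Delta_m(x_2,\dots|y_2,\dots)\,.
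\end{equation}
We apply this with the upper sign to $\Delta_{m_1}$ for each edge of color 1, and with the lower sign to $\Delta_{m_2}$ for each edge of color 2. The two colors occur equally often, so the powers of $i$ cancel. In $\Delta_{m_\alpha}$, each string leaves behind the one end that meets no edge of color $\alpha$ in $E$, at the position $c-\sigma l\beta_\alpha$.

There is also a sign from the ordering of the variables. In a string $x_0,y_1,x_1,\dots,y_l,x_l$, the partners of $y_1,\dots,y_l$ followed by the free end are $(x_0,\dots,x_{l-1};x_l)$ for color 1 and $(x_1,\dots,x_l;x_0)$ for color 2. These lists differ by a cycle of sign $(-1)^l$. The same holds for $\sigma=-$. Using \eqref{sums}, we find
\begin{multline}
F\prod_{e\in E}\ch v_e\,\Big|_{v_e=i/2}=\prod_{\rm strings}(-1)^l\,e^{i\pi k\sigma(c^2-l(l+1)\beta_1\beta_2)}\\
\times\prod_{\alpha=1,2}\Delta_{m_\alpha}\Big(\{c-l\beta_\alpha\}_{\sigma=+}\,\Big|\,\{c+l\beta_\alpha\}_{\sigma=-}\Big)\,.
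\label{resF}
\end{multline}

Now set $c=c_r$. Two strings of equal sign contribute $S(s,s')$ to the numerator of the second line. Two strings of opposite sign contribute $S(s,s')$ to its denominator, because $\beta_\alpha-m_\alpha=\pm i/2$ turns the two factors $\ch$ into $\mp i\sh$. In particular, the result vanishes if two strings have the same site.

Next, by \eqref{Pe}, each string has
\begin{equation}
\prod_e(1-P_e)=(-1)^l\,e^{\frac\pi2k\sigma l(l+1)(\beta_2-\beta_1)}\prod_{j=1}^l\sh(jk\beta_1)\sh(jk\beta_2)\,.
\end{equation}
Since $\beta_1\beta_2-\frac i2(\beta_2-\beta_1)=m_1m_2-\frac14$, the factors in \eqref{onegraph} and \eqref{resF} that belong to a single string combine into $g(s)$.

Finally, a set $A$ of distinct sites arises from exactly $N_1!N_2!$ labeled covers, one for each assignment of the variables to the positions in its strings. They contribute equally because $W$ is symmetric. This cancels the prefactor in \eqref{vev} and completes the proof of \eqref{main}.

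\subsection{The conformal limit}

The function $R_A$ in \eqref{RA} is built from $e^{\pm u_\alpha}$, rational numbers and $8k$-th roots of unity, and each factor in its denominator depends on one $u_\alpha$ only. It therefore has a Laurent expansion over $\mathbb Q(e^{2\pi i/8k})$. Since $\langle W\rangle$ is analytic at the origin, its value there is the constant term of the sum \eqref{main}. This gives \eqref{massless}, provided that $w_A$ has a pole of order at most $d$ at $m_1=0$.

The factor $\sh(jk\beta_1)$ has a simple zero at $m_1=0$ when $jk$ is even, and is nonzero otherwise. So $g(s)$ has a pole of order $\nu_s=l$ for even $k$ and $\nu_s=\lfloor l/2\rfloor$ for odd $k$. For $s\ne s'$, the factor $S(s,s')$ has a simple zero exactly when
\begin{equation}
\frac{p-p'}2+\frac{r-r'}k\in\bbZ\,.
\label{class}
\end{equation}
This is an equivalence relation on $A$. Let $Q_B=\sum_{s\in B}\sigma$ be the charge of a class $B$. Then $\sum_{\{s,s'\}\subset B}\sigma\sigma'=\half(Q_B^2-|B|)$, and the order of the pole of $w_A$ is
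\begin{equation}
\sum_{s\in A}(\nu_s+\half)-\half\sum_BQ_B^2\,.
\label{order}
\end{equation}
By \eqref{ranks}, $\sum_{s\in A}|p|=\half(N_1+N_2)$ and $\sum_BQ_B=N_1-N_2$.

For even $k$ we have $\nu_s+\half=|p|$. As $Q_B^2\ge|Q_B|$, the order \eqref{order} is at most $\half(N_1+N_2-|N_1-N_2|)=\min(N_1,N_2)$.

For odd $k$ we have $\nu_s+\half=\half|p|+\frac14\sigma(-1)^{p-1/2}$, and \eqref{class} forces $p-p'$ to be even. The sign $(-1)^{p-1/2}$ is thus constant on each class, and the order is at most
\begin{equation}
\tfrac14(N_1+N_2)-\sum_B\big(\half Q_B^2-\tfrac14|Q_B|\big)\le\half\min(N_1,N_2)\,.
\end{equation}
This proves \eqref{massless}.

\subsection{The relations among Wilson loops}

Let $\cP_n:=\tr X^n-\tau_1^n\tr Y^n$. The two ends of a tight edge of color 1 cancel in $\cP_n$, so
\begin{equation}
\cP_n(X_A,Y_A)=\sum_{s\in A}\sigma\,\big(-q^r\tau_1^{1/2-p}\big)^n\,.
\end{equation}
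For real $m_1\ne0$, different sites give different numbers $q^r\tau_1^{1/2-p}$. The $\cP_n$ therefore separate the vacua, and every function on $\cV(N_1,N_2)$ is realized by a Wilson loop. Since all $w_A$ are nonzero, \eqref{main} shows that $W$ is a relation exactly when it vanishes in every vacuum. The count \eqref{count} restates \eqref{ranks}.

It follows that all Wilson loops vanish exactly when there is no vacuum. Let $Q_r$ be the total charge of the sites of $A$ with label $r$. The sum of $2|p|$ over these sites can take precisely the values $Q_r^2,\,Q_r^2+2,\,Q_r^2+4,\dots$. So a vacuum exists if and only if $N_1+N_2$ is at least the minimum of $\sum_rQ_r^2$ subject to $\sum_rQ_r=N_1-N_2$. This minimum is $kj^2+(2j+1)M_0$, which gives \eqref{srule}.

\section{Seiberg duality -- a picture and a proof}
\label{sec:SD}

Let $\mathsf C$ be the column of the $k$ sites with $p=-\half$. Given $A$, we exchange the occupied and empty sites of $\mathsf C$ and then translate everything by $p\to p+1$. We call the result $\At$. This is a bijection on finite sets of sites, and in the fermion language it moves each Fermi sea by one step.

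Define the charge $\rho_A(s)$ to be $\sigma$ for $s\in A$ and zero otherwise. The map then reads
\begin{equation}
\rho_{\At}(p+1,r)=\rho_A(p,r)+\delta_{p,-1/2}\,.
\label{shift}
\end{equation}

\subsection{The brane picture -- an interpretation}

The heuristic argument of \cite{HNS} places fractional M2-branes at $k$ equally spaced positions, whose occupation is reversed by the duality. The remaining branes give equal eigenvalues in the two gauge groups, up to a shift by $\pi$ that had to be inserted by hand.

These ingredients have exact counterparts in \eqref{main}. At zero mass a string consists of one unpaired eigenvalue $-q^r$ and $l$ pairs with $X=-Y$. The label $r$ plays the role of the position, and the reversal of occupation takes place in the column $\mathsf C$. The relative sign in each pair comes from the location of the poles of $1/\ch$. The proof below does not use this interpretation.

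\subsection{The proof}

\paragraph{$\bullet$ The ranks :}
Equation \eqref{ranks} can be written as $N_1=\sum_s\rho_A(s)(p+\half)$ and $N_2=\sum_s\rho_A(s)(p-\half)$. By \eqref{shift}, the ranks of $\At$ are $2N_1-N_2+k$ and $N_1$. Thus $A\mapsto\At$ is a bijection from $\cV(N_1,N_2)$ to $\cV(\Nt_2,N_1)$, and there is no vacuum if $\Nt_2<0$.

\paragraph{$\bullet$ The eigenvalues :}
Put $T_\alpha=\tau_\alpha^{-n}$, and for $\ell\in\bbZ$ let $[\ell]$ be the Laurent polynomial $(T_1^\ell-T_2^\ell)/(T_1-T_2)$. Summing the geometric series in \eqref{string}, for either sign of $p$, gives
\begin{equation}
\tr X_A^n=\sum_s\rho_A(s)(-q^r)^n\,[p+\half]\,,\qquad
\tr Y_A^n=T_1T_2\sum_s\rho_A(s)(-q^r)^n\,[p-\half]\,.
\end{equation}
We use \eqref{shift}, the values $[0]=0$ and $[1]=1$, and the recursion $[\ell+1]=(T_1+T_2)[\ell]-T_1T_2[\ell-1]$. The result is
\begin{equation}
\tr Y_{\At}^n=T_1T_2\tr X_A^n\,,\qquad
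\tr X_{\At}^n=(T_1+T_2)\tr X_A^n-\tr Y_A^n+\sum_{r=0}^{k-1}(-q^r)^n\,.
\end{equation}
Solving for $\tr X_A^n$ and $\tr Y_A^n$ gives \eqref{map}. Therefore $\Wt(X_{\At},Y_{\At})=W(X_A,Y_A)$.

\paragraph{$\bullet$ The weights :}
It remains to show that $w_{\At}=\Omega\,w_A$. The function $S$ is translation invariant. By \eqref{shift}, the product over pairs in \eqref{main} changes by the factor
\begin{equation}
\prod_{\{s,s'\}\subset\mathsf C}S(s,s')\;\prod_{s\in A}\Pi(s)^\sigma\,,\qquad
\Pi(s):=\prod_{s'\in\mathsf C,\;s'\ne s}S(s,s')\,.
\label{pairs}
\end{equation}
Let $\ell=p+\half$. The identity $\prod_{r=0}^{k-1}\sh(z+ir/k)=i^{k-1}\sh(kz)$ and its limit $z\to0$ give
\begin{equation}
\Pi(s)=(-1)^{k-1}\begin{cases}\sh(k\ell\beta_1)\sh(k\ell\beta_2)&s\notin\mathsf C\\ k^2&s\in\mathsf C\end{cases}\,,\qquad
\prod_{\{s,s'\}\subset\mathsf C}S(s,s')=(-1)^{\frac{k(k-1)}2}k^k\,.
\end{equation}
From \eqref{g}, for $s\notin\mathsf C$,
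\begin{equation}
\frac{g(p+1,r)}{g(p,r)}=e^{-2\pi ik|\ell|(m_1m_2-\frac14)}\,\big(\sh(k\ell\beta_1)\sh(k\ell\beta_2)\big)^{-\sigma}\,.
\end{equation}
We also have $g(-\half,r)\,g(\half,r)=k^{-2}$. Reversing the occupation of $\mathsf C$ and translating it therefore multiplies the product of the $g$'s by $k^{2|A\cap\mathsf C|}\prod_rg(\half,r)$.

The hyperbolic sines and the factors $k^2$ cancel against \eqref{pairs}. We are left with
\begin{equation}
\frac{w_{\At}}{w_A}=\Big[(-1)^{\frac{k(k-1)}2}k^k\prod_{r=0}^{k-1}g(\half,r)\Big]\;
\prod_{s\in A}(-1)^{k-1}e^{-2\pi ik|\ell|(m_1m_2-\frac14)}\,.
\end{equation}
Here $\sum_{s\in A}|\ell|=N_1$ and $|A|\equiv N_1+N_2$ mod $2$. Since $\frac1k\sum_{r=0}^{k-1}(r+\frac k2)^2=k(k-1)+\frac{k^2+2}{12}$, the square bracket equals $i^{k^2}e^{-i\pi(k^2+2)/12}=e^{i\pi(5k^2-2)/12}$. The ratio is thus $\Omega$ for every $A$, which proves \eqref{dual}.

\paragraph{$\bullet$ The $\frac12$-BPS Wilson loops :}
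The generating function in \eqref{halfdef} is $\exp\sum_{n\ge1}\cP_nu^n/n$. The substitution \eqref{map} gives
\begin{equation}
\cP_n\to\tau_1^n\big(\widetilde\cP_n-(-1)^nk\,\delta_{k|n}\big)\,,\qquad
\sum_nh_nu^n\to\big(1-(-\tau_1u)^k\big)\sum_n\widetilde h_n(\tau_1u)^n\,,
\end{equation}
and \eqref{halfmap} follows. The largest index in the determinant is the length of the longest hook of $\lambda$.

This length also bounds the joint degree of $W_\lambda$ in any pair $X_i,Y_a$, because only hook diagrams have nonzero $U(1|1)$ characters. If it is less than $k/2$, the loops on both sides are admissible. The duality is then an identity between convergent integrals at all real masses, including zero.

\subsection{The simplest examples}

The following sums are short enough to do by hand, and they test the phases in \eqref{main}.

\paragraph{$\bullet$ The $U(1)_k\times U(1)_{-k}$ theory :}
The vacua are $\{(\half,r),(-\half,r')\}$. For $W=X^nY^{n'}$, the sum over a common shift of $r$ and $r'$ forces $r'-r\equiv n+n'$ mod $k$, and
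\begin{equation}
\langle X^nY^{n'}\rangle_{1,1}=\frac{q^{(n'^2-n^2)/2}}{k\prod_{\alpha}\ch\big(m_\alpha-i(n+n')/k\big)}\,.
\end{equation}
At zero mass and $n'=0$ this agrees with Appendix E of \cite{HNS}. For $n+n'=k/2$ it has a pole at zero mass, so the inequality in \eqref{adm} must be strict.

\paragraph{$\bullet$ The $U(1)_3\times U(2)_{-3}$ theory :}
Here $d=0$, so we can set the masses to zero in each term. Three vacua consist of the single site $(-\frac32,r)$. Nine consist of $(\half,r)$ and the two sites of $\mathsf C$ other than $(-\half,r')$. In both cases $X=-q^r$, and the weights are, respectively,
\begin{equation}
\frac{e^{3\pi i/4}}{12}\,q^{r^2}\,,\qquad \frac{e^{-i\pi/12}}{36}\,q^{-r^2-r'^2}(1+3\delta_{rr'})\,.
\end{equation}
Adding them gives
\begin{equation}
\langle1\rangle_{1,2}=\frac{\sqrt3-2}{12}\,e^{i\pi/4}\,,\qquad
\frac{\langle X\rangle_{1,2}}{\langle1\rangle_{1,2}}=e^{-i\pi/3}\big(1+(3+2\sqrt3)\,i\big)\,.
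\end{equation}
The contour integrals of \cite{HNS}, evaluated by residues, are $I(1,2;0)_3=-\frac i4(2\sqrt3-3)$ and $I(1,2;1)_3=\frac34+I(1,2;0)_3$. Their Wilson loop $q^{1/2}I(1,2;1)_3/I(1,2;0)_3$ agrees with ours.

\paragraph{$\bullet$ The $U(N)_1\times U(N)_{-1}$ theory :}
A vacuum is the set of Frobenius coordinates of a Young diagram $\lambda$ with $N$ boxes, and $\phi_A$ is the sum $\phi_\lambda$ of the contents of its boxes. The factors in $w_A$ combine into a product over the hook lengths $h$ of $\lambda$:
\begin{equation}
\langle1\rangle_{N,N}=\sum_{|\lambda|=N}\frac{e^{-2\pi i\phi_\lambda(m_1m_2-\frac14)}}{\prod_{h}\sh(h\beta_1)\sh(h\beta_2)}\,.
\end{equation}
This has the form conjectured in \cite{GO}. For $N=2$ and $3$ its massless limits are $\frac1{16\pi}$ and $\frac{\pi-3}{64\pi}$, the values found in \cite{PY}.

\paragraph{$\bullet$ The $U(2)_2\times U(2)_{-2}$ theory :}
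There are nine vacua. The four that consist of two strings with $r\ne r'$ cancel in pairs, and the other five give
\begin{equation}
\langle1\rangle_{2,2}=\frac{1-\cos(4\pi m_1m_2)}{\sh^2(2m_1)\sh^2(2m_2)}\,.
\end{equation}
The massless limit is $1/(32\pi^2)$, as in \cite{HMO}. This example and the previous one attain the degree bound in \eqref{massless}.

\section{Summary and discussion}
\label{sec:sum}

We have evaluated the mass-deformed ABJ matrix model with an arbitrary Wilson loop as the finite sum \eqref{main}. The only physical input is the localization formula. Compared with the integral representation of \cite{HNS}, the sum has no remaining integrations, needs no prescription, and covers all representations and ranks. It gives a term by term proof of Seiberg duality, the complete algebra of Wilson loops at nonzero masses, and the formula \eqref{massless} at the conformal point.

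Several questions remain. We have compared \eqref{main} with the contour integrals of \cite{HNS} only in examples. A loop that is not admissible is finite at nonzero real masses but can have a pole at zero mass, and we have not classified the loops that stay finite there. The number of terms \eqref{count} grows quickly with the ranks and the terms cancel strongly at small masses, so we have not extracted the large $N$ behavior from the sum. Doing so might connect the instanton expansions of \cite{HMO,BKT} with the bubbling geometries dual to the individual vacua \cite{CKK}.

The derivation used mainly two properties of the model. The integrand expands into paths and cycles, and a shift of an eigenvalue by $i$ multiplies it by a monomial. Necklace quivers with $\mathcal N=3$ supersymmetry share both properties, and we expect the method to apply to them as well.

\appendix

\section{The proof of the convergence lemma}
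\label{app}

We deform $\bbR^N$ into a contour on which $f$ decays exponentially without the regulator. Eigenvalues that are close together have to move almost rigidly in order to avoid the poles, so we first group them into clusters. Below, $O(1)$ denotes a quantity that is bounded on the contour and independent of $\epsilon$.

\paragraph{$\bullet$ The clusters :}
Let $\zeta=\frac14(m_1+m_2)$ and write ${\rm Re}\,z_j=t_j+\kappa_j\zeta$. Then
\begin{equation}
{\rm Re}(x_i-y_a-m_\alpha)=t_i-t_a\mp\half(m_1-m_2)\,,
\end{equation}
where $t_i,t_a$ belong to $x_i,y_a$. Put $R=1+\half|m_1-m_2|$ in case (a) and $R=2$ in case (b). Take a smooth even function $0\le\varphi\le1$ that equals $1$ on $[-R,R]$ and vanishes outside $[-2R,2R]$. For each simple graph $G$ on $\{1,\dots,N\}$ define
\begin{equation}
\chi_G(t):=\prod_{\{j,j'\}\in G}\varphi(t_j-t_{j'})\prod_{\{j,j'\}\notin G}\big(1-\varphi(t_j-t_{j'})\big)\,,\qquad \sum_G\chi_G=1\,.
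\end{equation}
The clusters $B$ of $G$ are its connected components. Let $Q_B=\sum_{j\in B}\kappa_j$, and let $t_B$ be the mean of the $t_j$ in $B$. If $\chi_G(t)\ne0$, then two variables with $|t_j-t_{j'}|\le R$ lie in the same cluster, and $|t_j-t_B|\le2NR$ for $j\in B$.

\paragraph{$\bullet$ The contour :}
We use the family of contours $z_j=t_j+\kappa_j\zeta+i\lambda\eta_j(t)$ with $0\le\lambda\le1$, where
\begin{equation}
\eta_j:=\theta\kappa_j\tanh t_j+\sum_G\chi_G\,\eta_{B_G(j)}\,,\qquad
\eta_B:=\begin{cases}\Lambda Q_B\tanh t_B&Q_B\ne0\,,\\ \gamma\sqrt{1+t_B^2}&Q_B=0\,,\end{cases}
\end{equation}
and $B_G(j)$ is the cluster of $G$ containing $j$. The constants $0<\theta<\frac14$ and $\Lambda>0$ are fixed below. In case (a) we take $\gamma=0$. In case (b) we take $\gamma=\half$ and assume $\zeta>2NR$. In both cases $|\eta_j|\le\half|t_j|+O(1)$, and the derivatives of $\eta$ grow at most linearly.

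If $|t_i-t_a|\le R$, the sums over $G$ in $\eta_i$ and $\eta_a$ agree, so $|{\rm Im}(x_i-y_a)|\le2\theta<\half$. Otherwise $|{\rm Re}(x_i-y_a-m_\alpha)|>1$. Hence no pole is met, and uniformly in $\lambda$
\begin{equation}
\log|\ch(x_i-y_a-m_\alpha)|\ge\pi|t_i-t_a|-O(1)\,.
\label{chbound}
\end{equation}

\paragraph{$\bullet$ The damping :}
We have $\log|\cG|=-2\pi k\lambda\sum_j(\kappa_jt_j+\zeta)\eta_j$. Consider a cluster $B$ of a graph with $\chi_G(t)\ne0$. The first term of $\eta_j$ contributes at least $\theta|B||t_B|-O(1)$ to the sum over $j\in B$. The second term contributes $\eta_B\sum_{j\in B}(\kappa_jt_j+\zeta)$ with weight $\chi_G$. This last sum equals $Q_Bt_B+O(1)$, and for $Q_B=0$ it is at least $|B|(\zeta-2NR)$. Therefore
\begin{equation}
\log|\cG|\le-2\pi k\lambda\sum_G\chi_G\sum_Bd_B|t_B|+O(1)\,,\qquad
d_B:=\begin{cases}\Lambda&Q_B\ne0\,,\\ |B|\big(\theta+\gamma(\zeta-2NR)\big)&Q_B=0\,.\end{cases}
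\label{damp}
\end{equation}

\paragraph{$\bullet$ The growth :}
Write $U=e^{2\pi\sum_jn_jz_j}$. In case (a), \eqref{chbound} gives, for every $G$ with $\chi_G(t)\ne0$,
\begin{equation}
\frac1{2\pi}\log|\Delta_{m_1}\Delta_{m_2}|\le\sum_{j<j'}\kappa_j\kappa_{j'}|t_j-t_{j'}|+O(1)
=\sum_{\{B,B'\}}Q_BQ_{B'}|t_B-t_{B'}|+O(1)\,.
\end{equation}
The neutral clusters drop out of the right-hand side. In case (b) the factors $1/\ch$ are bounded. So in both cases
\begin{equation}
\log|f/\cG|\le2\pi\sum_G\chi_G\sum_B\xi_B|t_B|+O(1)\,,\qquad \xi_B:=\Big|\sum_{j\in B}n_j\Big|+N|Q_B|\,.
\label{grow}
\end{equation}

We now arrange that $kd_B>\xi_B$ for all clusters. For $Q_B\ne0$ it is enough to take $\Lambda$ large. In case (a), a neutral cluster splits into $|B|/2$ pairs of an $x$ and a $y$. Then \eqref{adm} gives $\xi_B<k|B|/4$, and we take $\theta$ close to $\frac14$. In case (b), the inequality holds for neutral clusters once $\zeta$ exceeds a constant depending only on $U$, $k$ and $N$. With these choices, \eqref{damp} and \eqref{grow} show that $f$ decays exponentially in $|t|$ at $\lambda=1$ and grows at most exponentially for all $\lambda$.

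\paragraph{$\bullet$ The limit :}
Since $|\eta_j|\le\half|t_j|+O(1)$, the regulator is bounded by $e^{-\epsilon(|t|^2/2-O(1))}$ on all the contours. For $\epsilon>0$, Stokes' theorem therefore lets us move from $\lambda=0$ to $\lambda=1$ with no contribution from infinity. At $\lambda=1$, dominated convergence shows that the limit $\epsilon\to0^+$ exists and equals the integral of $f$ alone. In particular it does not depend on $b$.

Finally, keep the contour fixed and vary the masses in a small complex neighborhood. They enter $f$ only through the factors $\ch$, and \eqref{chbound} continues to hold uniformly. The limit is thus holomorphic in that neighborhood, which completes the proof.

\end{document}
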